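# Null bankruptcy in testing by betting: exact rates, the cost of survival, and an admissible strategy that survives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Agrawal and Ramdas proved that the standard strategies for betting on a bounded mean go bankrupt almost surely under the null, and asked whether all good strategies must do so. We sharpen their bankruptcy theorems to exact almost sure rates. We then determine, for every strategy, the optimal factor by which it can be improved on all paths where it becomes rich. Finally, we answer their question when "good" means asymptotically unimprovable under the alternatives. The answer is yes for binary data and no for every larger sample space. On $[0,1]$ there is an unimprovable strategy, with regret within $\varepsilon$ of the universal portfolio on every path, whose wealth has an almost surely positive limit under every i.i.d. null.

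## 1. Setting and previous results

Fix $m\in(0,1)$ and a Borel sample space $\mathcal X$ with $\{0,1\}\subseteq\mathcal X\subseteq[0,1]$. The main case is $\mathcal X=[0,1]$. Put
$$Y_n=X_n-m,\qquad S_n=\sum_{k\le n}Y_k,\qquad \mathcal Y=\mathcal X-m,\qquad \Lambda=\Big[-\frac1{1-m},\frac1m\Big].$$
Let $H=\bigcup_{n\ge0}\mathcal Y^n$ be the set of histories, and write $hg$ for concatenation.

A *capital process* is a function $V:H\to[0,\infty)$ with $V(hy)=V(h)+\theta(h)y$ for a Borel stake function $\theta$. We write $V_n=V(Y_1,\dots,Y_n)$. A *strategy* is a capital process starting at $1$. Equivalently,
$$W_n=\prod_{k\le n}(1+\lambda_kY_k)$$
with predictable $\lambda_k\in\Lambda$. Write $W^\lambda$ for the constant-fraction strategy and $W^\pi=\int W^\lambda\,\pi(d\lambda)$ for a mixture.

A *null* is an i.i.d. law with $EY_1=0$, and an *alternative* is an i.i.d. law with $EY_1\ne0$. Let $P_0$ be the Bernoulli null. Let $\mathcal M$ be the larger class of *martingale nulls*, the laws with $E[Y_n\mid Y_1,\dots,Y_{n-1}]=0$ for all $n$. Under each of them, $W_\infty=\lim W_n$ exists almost surely. *Bankruptcy* means $W_\infty=0$. A strategy has *power one* if $W_n\to\infty$ almost surely under every alternative.

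Wang, Agrawal and Ramdas [WAR] proved the following.

1. Under a nondegenerate null, bankruptcy occurs, up to a null set, exactly when $\sum\lambda_n^2=\infty$ or an all-in bet is lost. Hence the Krichevsky–Trofimov (KT), GRAPA, aGRAPA and predictable hedging strategies go bankrupt.
2. Under a nondegenerate null, $W^\pi_\infty=\pi(\{0\})$.
3. A strategy can be replaced by $(W-\rho)/(1-\rho)$ on the event that its worst possible next-round wealth always exceeds $\rho$.

The first two results give no rates. The third gives no guarantee outside the stated event, so it need not produce a better strategy overall. Whether all good strategies go bankrupt is left open in [WAR].

Some rates are known in special cases. Laplace asymptotics for smooth mixtures are classical [C]. Kumon, Takemura and Takeuchi [KTT] obtained the leading regret term $\frac12\log n$ for a regularized version of GRAPA. Grünwald and de Rooij [GR] found variance-dependent constants in the expected redundancy of plug-in codes. Agrawal and Ramdas [AR] proved almost sure regret at most $(1+o(1))\log\log n$ for a Robbins mixture. That bound does not determine its rate of bankruptcy, since its log-wealth turns out to be of order $\log\log\log n$.

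## 2. Results

### Rates of bankruptcy

**Theorem 1.** Fix a null with variance $\sigma^2>0$. For a strategy $W$, put
$$A_n=\sigma^2\sum_{k\le n}\lambda_k^2,\qquad Z_n=\frac{S_n}{\sigma\sqrt n},\qquad G=\{W_n>0\text{ for all }n\}.$$

**(a)** Almost surely on $\{A_\infty=\infty\}$, we have $\limsup(\log W_n)/A_n\le-\frac12\min(m,1-m)^2$. If also $G$ occurs and $\lambda_n\to0$, then $\log W_n\sim-A_n/2$.

**(b)** Suppose that, for constants $a,\delta>0$,
$$\lambda_n=\frac{aS_{n-1}}{\sigma^2n}+O(n^{-1/2-\delta})\quad\text{a.s.}\tag{1}$$
Then there is a finite random variable $\xi$ such that, almost surely on $G$,
$$\log W_n=\frac{a^2}{2}(Z_n^2-\log n)+a(1-a)M_n+\xi+o(1).\tag{2}$$
Here $M_n=\sum_{k\le n}S_{k-1}Y_k/(\sigma^2k)$ satisfies $M_n=o(\log n)$ almost surely and $M_n/\sqrt{\log n}\Rightarrow N(0,1)$.

**(c)** Let $\pi$ be any prior with $\pi(\{0\})=0$. Put $F(r)=\pi([-r,r])$ and $\phi(t)=t\log^2(1/t)$, with $\phi(0)=0$. Almost surely, for all large $n$,
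$$\frac12F\Big(\frac1{\sqrt n\log n}\Big)\le W_n^\pi\le\phi\Big(F\Big(\frac{\log n}{\sqrt n}\Big)\Big)+e^{-\sigma^2(\log n)^2/4}.$$

For the strategies studied in [WAR], this gives the following rates, almost surely on $G$. Outside $G$ the wealth is eventually zero.

| Strategy | $W_n$ under the null |
|---|---|
| KT with constant $C$ | $n^{-\sigma^4/(2C^2)+o(1)}$ |
| GRAPA and aGRAPA | $(e^\xi+o(1))\,n^{-1/2}e^{Z_n^2/2}$ |
| Predictable hedging at level $\alpha$ | $(\log n)^{-\log(2/\alpha)+o(1)}$ |
| Robbins' mixture | $(\log\log n)^{-1+o(1)}$ |
| Universal portfolio (classical) | $n^{-1/2+o(1)}$ |

Part (a) is a direct consequence of the martingale strong law, included for the hedging row.

### The exact cost of survival

Define the *hidden cash* of a strategy by
$$\kappa(W)=\inf_{\mathbb P\in\mathcal M}E_{\mathbb P}W_\infty\in[0,1].$$

**Theorem 2.** Let $W$ be any strategy and let $c>0$.

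**(a)** If $c(1-\kappa(W))<1$, there is a strategy $V$ such that, on every path where $W$ is unbounded, $V_n\ge cW_n$ for all large $n$.

**(b)** If a strategy $V$ satisfies $\limsup V_n/W_n\ge c$ on every path where $W_n\to\infty$, then $c(1-\kappa(W))\le1$.

Thus the supremum of the possible improvement factors is exactly $1/(1-\kappa(W))$. No predictable lower bound on the wealth is assumed, and there is no exceptional event.

For a mixture, $\kappa=\pi(\{0\})$, so the cash removal of [WAR] is optimal. In general, one can gain much more than by removing cash. For example, $W_n=\sum_{k\ge1}W^\pi_{n\wedge k}/(k(k+1))$ is at least $W_n^\pi/n$ and has $\kappa=1$. It can therefore be improved by every constant factor.

### Do all good strategies go bankrupt?

Let $W$ have power one. Say that $V$ *dominates* $W$ if $\liminf V_n/W_n\ge1$ almost surely under every alternative, with strict inequality having positive probability under some alternative. Call $W$ *admissible* if no strategy dominates it. This is the sense in which cash removal improves a mixture in [WAR]. We do not treat other criteria, such as expected log-wealth.

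**Theorem 3.**

**(a)** Every admissible strategy goes bankrupt almost surely under some martingale null.

**(b)** Let $\mathcal X=\{0,1\}$. Then every admissible strategy goes bankrupt almost surely under $P_0$. Moreover, for any strategy $W$ and any $c>0$ with $c(1-E_{P_0}W_\infty)<1$, there is an almost surely bankrupt strategy $V$ such that $V_n\ge cW_n$ eventually, almost surely under every alternative.

**Theorem 4.** Let $|\mathcal X|\ge3$ and $\rho\in(0,1)$. Let $\pi$ be a prior on the interior of $\Lambda$ with $\pi(\{0\})=0$. There is a strategy $W$ with the following properties.

**(a)** $W_n\ge(1-\rho)W_n^\pi$ on every path, for every $n$.

**(b)** $W_\infty>0$ almost surely under every i.i.d. null.

**(c)** If a strategy $V$ satisfies $\limsup V_n/W_n\ge1$ almost surely under every alternative, then $V=W$ identically.

**(d)** If $m\in\mathcal X$, then every strategy $V$ satisfies $\inf_QE_Q[\limsup V_n/W_n]\le1$, where $Q$ ranges over the alternatives.

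Take $W^\pi$ to be the universal portfolio on $\Lambda$. By (a), $W$ has power one and the optimal growth rate under every alternative. Its regret exceeds that of $W^\pi$ by at most $-\log(1-\rho)$, which is arbitrarily small. By (c), it is admissible: any gain on one event must be paid for by a loss on another. By (d), on $[0,1]$ it cannot be improved by a uniform factor even on average.

**Corollary.** All admissible strategies go bankrupt under all nondegenerate nulls if and only if $\mathcal X=\{0,1\}$.

## 3. Proof of Theorem 1

We use two standard facts about a square-integrable martingale $N$ [HH, Chapter 2]. Almost surely, it converges on $\{\langle N\rangle_\infty<\infty\}$, and $N_n=o(\langle N\rangle_n)$ on the complement. We also use $Z_n^2=O(\log\log n)$, from the law of the iterated logarithm. All estimates in this section hold almost surely.

**(a)** The martingales $\sum\lambda_kY_k$ and $\sum\lambda_k^2(Y_k^2-\sigma^2)$ have predictable variation $O(A_n)$. So, on $\{A_\infty=\infty\}$,
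$$\sum_{k\le n}\lambda_kY_k=o(A_n),\qquad\sum_{k\le n}\lambda_k^2Y_k^2\sim A_n.$$
Each factor $1+\lambda_kY_k$ lies in $[0,b]$, where $b=1/\min(m,1-m)$. For $1+x\in[0,b]$, Taylor's theorem gives $\log(1+x)\le x-x^2/(2b^2)$. This proves the first claim. The second follows from $\log(1+x)=x-(\frac12+o(1))x^2$ as $x\to0$.

**(b)** Write $x_n\approx y_n$ if $x_n-y_n$ has a finite limit. Put
$$B_n=\langle M\rangle_n=\sum_{k\le n}\frac{S_{k-1}^2}{\sigma^2k^2}.$$
The remainder $r_k$ in (1) is bounded, predictable and square-summable. Also $\lambda_k=O(\sqrt{(\log k)/k})$. Hence the four series
$$\sum r_kY_k,\qquad\sum\lambda_k^2(Y_k^2-\sigma^2),\qquad\sum|\lambda_k|^3,\qquad\sum\Big|\sigma^2\lambda_k^2-\frac{a^2S_{k-1}^2}{\sigma^2k^2}\Big|$$
converge. Taylor expansion now gives, on $G$,
$$\log W_n\approx aM_n-\tfrac12a^2B_n.\tag{3}$$

Next we sum by parts, as Kumon and Takemura [KT] did for bets proportional to the sample mean. For $k\ge2$,
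$$Z_k^2-Z_{k-1}^2=\frac{2S_{k-1}Y_k+Y_k^2}{\sigma^2k}-\frac{S_{k-1}^2}{\sigma^2k(k-1)}.$$
Both $\sum(Y_k^2-\sigma^2)/k$ and $\sum S_{k-1}^2/k^3$ converge. Therefore
$$B_n\approx\log n+2M_n-Z_n^2.\tag{4}$$
Substituting (4) into (3) proves (2).

Since $M_n=o(B_n)+O(1)$, relation (4) gives $B_n\sim\log n$, and hence $M_n=o(\log n)$. The increments of $M$ are bounded by $\sigma^{-2}$. The martingale central limit theorem [HH, Corollary 3.1] thus gives $M_n/\sqrt{\log n}\Rightarrow N(0,1)$.

**(c)** The function $\ell_n(\lambda)=\log W_n^\lambda$ is concave and vanishes at $0$. Uniformly for $|\lambda|\le1/2$,
$$\ell_n(\lambda)=\lambda S_n-\frac{\lambda^2}2\sum_{k\le n}Y_k^2+O(n|\lambda|^3).$$
It tends to zero uniformly on $|\lambda|\le1/(\sqrt n\log n)$, which proves the lower bound.

Put $t_n=(\log n)/\sqrt n$. Then $\ell_n(\pm t_n)\sim-\sigma^2(\log n)^2/2$. By concavity, the region $|\lambda|\ge t_n$ eventually contributes at most $e^{-\sigma^2(\log n)^2/4}$ to $W_n^\pi$.

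For the remaining region, let $J_j$ be the union of the intervals $[-r,r]$ with $F(r)\le e^{-j}$. Then $\pi(J_j)\le e^{-j}$, so Ville's inequality gives
$$P\Big(\sup_n\int_{J_j}W_n^\lambda\,\pi(d\lambda)\ge j^{3/2}e^{-j}\Big)\le j^{-3/2}.$$
By Borel–Cantelli, only finitely many of these events occur. If $F(t_n)=0$, there is nothing left to bound. Otherwise take $j=\lfloor\log(1/F(t_n))\rfloor$, which tends to infinity. Then $[-t_n,t_n]\subseteq J_j$, and $j^{3/2}e^{-j}\le\phi(F(t_n))$ for large $n$. ∎

**Verification of the table.** KT bets $(\frac12+S_{n-1})/(Cn)$, clipped to $\Lambda$ if necessary. It satisfies (1) with $a=\sigma^2/C$.

Put $\bar Y_n=S_n/n$ and $v_n=n^{-1}\sum_{k\le n}Y_k^2=\sigma^2+O(\sqrt{(\log n)/n})$. The aGRAPA bet is eventually $\lambda_{n+1}=\bar Y_n/v_n$, so (1) holds with $a=1$.

The GRAPA bet $\lambda_{n+1}$ maximizes $\ell_n$. For $|\lambda|\le1/2$ we have $\ell_n'(\lambda)/n=\bar Y_n-\lambda v_n+O(\lambda^2)$. At $\lambda=\bar Y_n/\sigma^2\pm n^{-3/4}$, this equals $\mp\sigma^2n^{-3/4}+O((\log n)/n)$. By concavity, the maximizer eventually lies between these two points. So (1) holds with $a=1$.

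Predictable hedging averages the strategies with bets $\pm\lambda_n$, where $\sigma^2\lambda_n^2\sim2\log(2/\alpha)/(n\log n)$. Thus $A_n\sim2\log(2/\alpha)\log\log n$, and (a) applies to both.

Robbins' prior has density of order $1/\big(|\lambda|\log(1/|\lambda|)(\log\log(1/|\lambda|))^2\big)$ near zero, so $F(r)\asymp1/\log\log(1/r)$. The universal portfolio has $F(r)\asymp r$. Both rows follow from (c).

## 4. Two tools

### Change of measure

For a strategy $W$ and $\mathbb P\in\mathcal M$, the *tilt* of $\mathbb P$ by $W$ is the law $R$ on paths with density $W_n$ on each $\mathcal F_n=\sigma(Y_1,\dots,Y_n)$. It exists by Kolmogorov's extension theorem. The next lemma is classical.

**Lemma 5.**

(i) For every capital process $V$, the ratio $V_n/W_n$ is a nonnegative $R$-supermartingale. In particular, it converges $R$-almost surely, and $E_R\lim V_n/W_n\le V_0$.

(ii) $R(W_n\to\infty)=R(\sup_nW_n=\infty)=1-E_{\mathbb P}W_\infty$. Every $\mathbb P$-null set has $R$-measure at most this number.

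*Proof.* We have $W_n>0$ $R$-almost surely. For $B\in\mathcal F_n$,
$$E_R\Big[\frac{V_{n+1}}{W_{n+1}};B\Big]=E_{\mathbb P}[V_{n+1};B,\,W_{n+1}>0]\le E_{\mathbb P}[V_n;B,\,W_n>0]=E_R\Big[\frac{V_n}{W_n};B\Big].$$
This proves (i). Taking $V=1$ shows that $W_n$ converges in $(0,\infty]$, $R$-almost surely. Part (ii) then follows from the Lebesgue decomposition [D, Section 4.3]:
$$R(B)=E_{\mathbb P}[W_\infty;B]+R(B\cap\{\limsup W_n=\infty\}).\qquad∎$$

### Finite fair trees

A *finite fair tree* is a finitely supported probability measure $\mu$ on $H$ with two properties.

- Its support points, called leaves, form a prefix-free set.
- Conditionally on any proper prefix of a $\mu$-random leaf, the next coordinate has mean zero.

The trivial tree $\delta_\varnothing$ is allowed. Write $\mu(f)=\sum_g\mu(g)f(g)$. Every capital process satisfies $\sum_g\mu(g)V(hg)=V(h)$.

A *refinement* of $\mu$ is obtained by grafting a finite fair tree onto each leaf. Coded as finite lists of leaves and masses, the trees form a standard Borel space, and refinement is a Borel relation.

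Let $\mathcal M_f\subseteq\mathcal M$ consist of the laws under which each $(Y_1,\dots,Y_n)$ has finite support. Define $\kappa_f\ge\kappa$ by taking the infimum of $EW_\infty$ over $\mathcal M_f$ only.

**Lemma 6.** If $\mu_{k+1}$ refines $\mu_k$ for every $k$, there is $\mathbb P\in\mathcal M_f$ under which the path passes through each leaf $g$ of each $\mu_k$ with probability $\mu_k(g)$.

*Proof.* At a proper prefix of a leaf of some $\mu_k$, use that tree's conditional law for the next coordinate. Later refinements do not change this law. There are countably many such histories. At all other histories use $P_0$. ∎

## 5. Proof of Theorem 2

**Part (b).** For each $\mathbb P\in\mathcal M$, Lemma 5 gives
$$1\ge E_R\lim V_n/W_n\ge c\,R(W_n\to\infty)=c(1-E_{\mathbb P}W_\infty).$$
Take the supremum over $\mathbb P$.

**Part (a).** We prove it under the formally weaker hypothesis $c(1-\kappa_f)<1$. Together with (b), this also shows that
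$$\kappa_f=\kappa.\tag{5}$$

The argument is a transfinite iteration of optimal stopping, a method from measurable gambling theory; see Maitra, Purves and Sudderth [MPS]. We give it in full, because we need Borel bets and a conclusion on every path.

We use three theorems about standard Borel spaces [K, Theorems 14.7, 28.5 and 31.1].

- **Lusin separation.** Disjoint analytic sets are separated by a Borel set.
- **Novikov separation.** A countable cover by coanalytic sets can be refined to a countable Borel partition.
- **Boundedness.** An analytic well-founded relation has countable rank.

A function $f$ is *upper semianalytic* if every set $\{f>t\}$ is analytic. The nonnegative functions of this kind are closed under finite sums and products, countable infima, composition with Borel maps, and suprema over a standard Borel parameter.

For upper semianalytic $f$ with $0\le f\le W$, define
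$$Tf(h)=\sup_\mu\sum_g\mu(g)f(hg),$$
where $\mu$ ranges over finite fair trees. Then $Tf$ is upper semianalytic and $f\le Tf\le W$. Grafting nearly optimal trees onto the leaves of $\mu$ gives
$$\sum_g\mu(g)\,Tf(hg)\le Tf(h).\tag{6}$$

For a prefix-free Borel set $D\subseteq H$, a capital process *above $D$* is one defined on $D$ and all extensions of its elements.

### Step 1: Borel hedging

*If $v:D\to[0,\infty)$ is Borel and $v\ge Tf$ on $D$, there is a capital process $V$ above $D$ that starts at $v$ and satisfies $V\ge Tf$ everywhere.*

Write $s=Tf$, and argue by induction on the number of steps taken from $D$. Suppose $V$ is Borel and $V\ge s$ at the current step. Define
$$\theta_-(h)=\sup_{y>0}\frac{s(hy)-V(h)}{y},\qquad\theta_+(h)=\inf_{y<0}\frac{V(h)-s(hy)}{|y|},$$
where $y\in\mathcal Y$. For $y>0>y'$, apply (6) to the mean-zero law on $\{y,y'\}$. This gives
$$|y'|\,s(hy)+y\,s(hy')\le(y+|y'|)V(h).$$
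Hence $\theta_-\le\theta_+$, and both are finite.

For rational $q$, the sets $\{\theta_->q\}$ and $\{\theta_+<q\}$ are analytic and disjoint. Choose a Borel set $E_q$ containing the first and missing the second. Then $\theta(h)=\sup\{q:h\in E_q\}$ is Borel and lies between $\theta_-(h)$ and $\theta_+(h)$.

It follows that $V(h)+\theta(h)y\ge s(hy)$ for $y\ne0$. If $0\in\mathcal Y$, the case $y=0$ follows directly from (6). This completes the induction.

### Step 2: A hierarchy of prices

Put $u_0=W$. For each countable ordinal $\gamma>0$, put
$$u_\gamma=\inf_{\beta<\gamma,\ k\in\mathbb N}T\big(u_\beta\mathbf 1_{\{W\ge k\}}\big).$$
These functions are upper semianalytic, and $0\le u_\gamma\le W$.

*Let $D$ be prefix-free and Borel, let $v$ be finite and Borel with $v\ge u_\gamma$ on $D$, and let $\varepsilon>0$. There is a capital process $V$ above $D$, starting at $v+\varepsilon$, such that $V_n\ge W_n$ eventually on every path through $D$ along which $W$ is unbounded.*

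We use induction on $\gamma$. For $\gamma=0$, copy the stakes of $W$.

For $\gamma>0$, the countably many coanalytic sets
$$\{h\in D:T(u_\beta\mathbf 1_{\{W\ge k\}})(h)\le v(h)+\varepsilon/2\},\qquad\beta<\gamma,\ k\in\mathbb N,$$
cover $D$. By Novikov separation, we can partition $D$ into countably many Borel pieces and treat them separately. So assume that one pair $(\beta,k)$ works on all of $D$.

Set aside $\varepsilon/2$. Use Step 1 to keep the remaining capital at least $T(u_\beta\mathbf 1_{\{W\ge k\}})$. Stop at the first history, at or after $D$, where $W\ge k$. These histories form a prefix-free Borel set $D'$. Every path through $D$ with unbounded $W$ meets $D'$.

On $D'$, the hedged capital is Borel and at least $u_\beta$. Apply the induction hypothesis on $D'$, using the reserved $\varepsilon/2$. This proves the claim.

### Step 3: The prices come down to $1-\kappa_f$

*If $r>1-\kappa_f$, then $u_\gamma(\varnothing)\le r$ for some countable $\gamma$.*

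Let $\mathcal N$ be the Borel set of pairs $(k,\mu)$, with $k\ge0$ an integer and $\mu$ a finite fair tree, such that $\mu(W\mathbf 1_{\{W\ge k\}})>r$. On $\mathcal N$, put $(k+1,\mu')\prec(k,\mu)$ when $\mu'$ refines $\mu$.

This Borel relation is well founded. Indeed, given an infinite descending chain, take $\mathbb P\in\mathcal M_f$ from Lemma 6. Its tilt satisfies
$$R(\sup_nW_n\ge k)\ge\mu_k(W\mathbf 1_{\{W\ge k\}})>r$$
for all large $k$. Lemma 5 then gives $1-E_{\mathbb P}W_\infty\ge r$, contradicting the choice of $r$.

We show by induction on $\gamma$ that
$$\mu(u_\gamma\mathbf 1_{\{W\ge k\}})>r\quad\Longrightarrow\quad(k,\mu)\in\mathcal N\ \text{ and }\ \operatorname{rank}(k,\mu)\ge\gamma.\tag{7}$$
Membership follows from $u_\gamma\le W$. For every $\beta<\gamma$,
$$r<\mu(u_\gamma)\le\mu\big(T(u_\beta\mathbf 1_{\{W\ge k+1\}})\big).$$
Grafting nearly optimal trees gives a refinement $\mu'$ with $\mu'(u_\beta\mathbf 1_{\{W\ge k+1\}})>r$. By induction, $(k+1,\mu')$ has rank at least $\beta$. So $(k,\mu)$ has rank greater than every $\beta<\gamma$, which proves (7).

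If $u_\gamma(\varnothing)>r$ for every countable $\gamma$, then (7) gives $(0,\delta_\varnothing)$ uncountable rank. This contradicts the boundedness theorem.

### Conclusion

Choose $r$ with $1-\kappa_f<r<1/c$, and take $\gamma$ from Step 3. Apply Step 2 with $D=\{\varnothing\}$, $v=r$ and $\varepsilon=1/c-r$. Multiplying the resulting capital process by $c$ gives the required strategy. ∎

## 6. Proof of Theorem 3

**(a)** Let $W$ be admissible. Every history $h$ has positive probability under some finitely supported alternative. Power one therefore implies $W(h)>0$, and we can define the strategy $W^{(h)}(g)=W(hg)/W(h)$.

Suppose $\kappa(W^{(h)})>0$. By Theorem 2, we can improve $W^{(h)}$ by a factor $c>1$. Use this improvement after $h$, and leave $W$ unchanged elsewhere. The result dominates $W$, a contradiction. By (5), it follows that $\kappa_f(W^{(h)})=0$ for every $h$.

Given $h$ and $\eta>0$, truncate a nearly optimal law in $\mathcal M_f$ at a large time. By bounded convergence, this gives a nontrivial finite fair tree $\mu$ with
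$$\sum_g\mu(g)\min(1,W(hg))\le\eta.$$
Repeated grafting yields successive refinements $\mu_k$ whose leaves have length at least $k$ and which satisfy $\mu_k(\min(1,W))\le2^{-k}$. Under the law given by Lemma 6, Fatou's lemma yields $E\min(1,W_\infty)=0$.

**(b)** For binary data, $P_0$ is the only martingale null. The first assertion thus follows from (a). For the second, note that on binary data every nonnegative $P_0$-martingale is a capital process.

Let $D_0=\varnothing$ and, for $j\ge1$, let
$$D_j=\{|S_n|\ge n^{3/4}\text{ for all }n\ge j\}.$$
These sets of paths are closed, increasing and $P_0$-null. Their union has probability one under every alternative. The complement of $D_{j-1}$ is a countable disjoint union of cylinders. Hence $\bigcup_jD_j=\bigcup_j(D_j\setminus D_{j-1})$ is a countable disjoint union of closed $P_0$-null sets $C_i$.

Let $R$ be the tilt of $P_0$ by $W$. By Lemma 5,
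$$\sum_iR(C_i)\le1-E_{P_0}W_\infty<1/c.$$
Let $C_{i,N}$ be the union of the length-$N$ cylinders meeting $C_i$. These sets decrease to $C_i$ as $N\to\infty$. So we can choose $N_i$ with $\sum_iR(C_{i,N_i})\le1/c$.

Define a capital process $V^i$ as follows. For $n\le N_i$, put
$$V_n^i=E_{P_0}[W_{N_i}\mathbf 1_{C_{i,N_i}}\mid\mathcal F_n].$$
After time $N_i$, use the fractions of $W$ while the history is a prefix of a path in $C_i$. Once this fails, use the constant fraction $1/2$ forever.

Then $V_0^i=R(C_{i,N_i})$, and $V_n^i=W_n$ on $C_i$ for $n\ge N_i$. Since $C_i$ is closed and null, the switch to $1/2$ occurs $P_0$-almost surely. As $E\log(1+Y_1/2)<0$, we get $V_\infty^i=0$.

Finally, set
$$V=c\sum_iV^i+\Big(1-c\sum_iV_0^i\Big)W^{1/2},$$
where $W^{1/2}$ is the constant-fraction strategy. The sum has finite expectation and every history has positive probability. So $V$ is finite everywhere and is a strategy. It satisfies $V_n\ge cW_n$ eventually on $\bigcup_iC_i$.

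For every $I$, Fatou's lemma gives $E_{P_0}V_\infty\le c\sum_{i>I}V_0^i$. Letting $I\to\infty$ shows that $V$ goes bankrupt. ∎

## 7. Proof of Theorem 4

The strategy keeps a reserve and invests half of it whenever a change-point alarm sounds. Nondegenerate i.i.d. data trigger only finitely many alarms, so part of the reserve is never spent. A martingale null can trigger infinitely many, and this prevents a competitor from reusing the reserve.

### Construction

Choose $z\in\mathcal X\setminus\{0,1\}$. Choose a null $P_1$ under which $X_1\in\{0,z,1\}$ and $p=P_1(X_1=z)>0$. This is possible because $0<m<1$.

Divide time into consecutive blocks, the $j$th of length $2j$. Call $n\ge1$ an *alarm time* if at least one of the following holds.

1. Time $n$ ends a block, and the relative frequencies of $z$ in the two halves of that block differ by at least $p/2$.
2. $Y_1=\dots=Y_n=0$.

The second kind of alarm is needed only for (d).

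Let $\tau_0=0$, and let $\tau_k\le\infty$ be the $k$th alarm time. Let $K(h)$ be the number of alarms in the history $h$. Define
$$U_n^k=\int\prod_{\tau_k<i\le n}(1+\lambda Y_i)\,\pi(d\lambda),\qquad W=\sum_{k\ge0}w_kU^k,$$
where $w_0=1-\rho$, $w_k=\rho2^{-k}$ for $k\ge1$, and empty products equal $1$. Then $W$ is a strategy, and
$$W(h)=\sum_{k\le K(h)}w_kU^k(h)+\rho2^{-K(h)}.\tag{8}$$
Since $U^0=W^\pi$, part (a) holds.

### Proof of (b)

Under any i.i.d. law, Hoeffding's inequality bounds the probability of an alarm of the first kind in block $j$ by $2e^{-jp^2/8}$. By Borel–Cantelli, there are finitely many such alarms. Under a nondegenerate null there are also finitely many of the second kind. So (8) gives $W_\infty>0$ almost surely. Under the degenerate null, $W_n=1$ for all $n$.

### Proof of (c)

Let $V$ satisfy the hypothesis. We first show that every history $h$ satisfies
$$V(h)\ge W(h)-\rho2^{-K(h)}.\tag{9}$$

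Fix $h$, and put $\widetilde W=\sum_{k\le K(h)}w_kU^k\le W$. Every component of this sum has started by the end of $h$. Therefore
$$\widetilde W(hg)=\widetilde W(h)\,W^\nu(g)\qquad\text{for all }g,$$
where $\widetilde W(h)>0$ and $\nu\ll\pi$ is a probability measure.

Choose a nondegenerate, finitely supported null $P$ that charges every coordinate of $h$. Define
$$P^\lambda(dy)=(1+\lambda y)P(dy).$$
For nonzero $\lambda$ in the interior of $\Lambda$, this is an alternative, since its mean is $\lambda E_PY_1^2\ne0$. It gives positive probability to $h$. Conditioning the hypothesis on $h$ shows that
$$\limsup_n\frac{V(hY_1\cdots Y_n)}{W^\nu_n}\ge\widetilde W(h)\tag{10}$$
almost surely when $Y_1,Y_2,\dots$ are i.i.d. with law $P^\lambda$.

Hence (10) holds almost surely under $\int(P^\lambda)^{\mathbb N}\nu(d\lambda)$. This measure is exactly the tilt of $P^{\mathbb N}$ by $W^\nu$. Lemma 5(i), applied to the capital process $g\mapsto V(hg)$, gives $V(h)\ge\widetilde W(h)$. By (8), this is (9).

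Now fix $h$ again, and continue it with independent observations. Use $P_0$ in the first half of each block and $P_1$ in the second half. Call the resulting histories $h_n$. Both $V(h_n)$ and $W(h_n)$ are martingales.

In each block starting after $h$, the point $z$ does not occur in the first half. By Hoeffding's inequality and Borel–Cantelli, its frequency in the second half is at least $p/2$ in all but finitely many blocks. Thus $K(h_n)\to\infty$ almost surely. By (9) and bounded convergence,
$$V(h)-W(h)=E[V(h_n)-W(h_n)]\ge-\rho\,E\,2^{-K(h_n)}\longrightarrow0.$$

So $V-W$ is nonnegative everywhere, and is a capital process starting at zero. Since $\mathcal Y$ contains points of both signs, zero capital forces a zero stake. Hence $V=W$.

### Proof of (d)

Suppose $m\in\mathcal X$. Fix an integer $k\ge1$ and $\eta\in(0,1)$. Let $P$ be the null that outputs $X=m$ with probability $1-\eta$ and otherwise samples from $P_0$. Let
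$$R=\int(P^\lambda)^{\mathbb N}\pi(d\lambda),$$
the tilt of $P^{\mathbb N}$ by $W^\pi$. By Lemma 5, $L=\lim V_n/W_n^\pi$ exists $R$-almost surely, and $E_RL\le1$.

Put $B=\{Y_1=\dots=Y_k=0\}$. On $B$ we have $U^0=\dots=U^k=W^\pi$, and so $W\ge(1-\rho2^{-k})W^\pi$. Also $V_k=1$ on $B$. The supermartingale property therefore gives
$$E_R[L;B^c]\le E_P[V_k;B^c]=1-P(B)\le k\eta.$$
Using part (a) on $B^c$, we obtain
$$\int E_{P^\lambda}\Big[\limsup_n\frac{V_n}{W_n}\Big]\pi(d\lambda)\le\frac1{1-\rho2^{-k}}+\frac{k\eta}{1-\rho}.$$
For $\pi$-almost every $\lambda$, the law $P^\lambda$ is an alternative. Let $\eta\to0$, and then $k\to\infty$. ∎
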